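\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=3pt,label=(\alph*)}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1.}\hspace{.5em}}

\title{\large\bfseries Short Proofs of the Large-Sample Theorems\\
for Sampling Logit Equilibrium}
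\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give short proofs of the two main results of Osawa (2026) on
\emph{sampling logit equilibrium} (SLE). The principal simplification concerns
the Gaussian--Gumbel limit near a completely mixed Nash equilibrium. A regret
bound and a monotonicity inequality give existence and uniqueness of the SLE at
finite sample sizes, with no reference to the limiting model. The central limit
theorem then yields both the solvability of that model and convergence to its
solution. No convergence of derivatives is required, and uniqueness holds on a
fixed region instead of a shrinking ball. For the virtual-game approximation,
we read the variance and curvature premiums off a logarithmic derivative and
bound the error using only the mean, variance, and boundedness of one
observation.
\end{abstract}

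\section{Introduction}

An agent who sees only a few opponents can misjudge the payoffs, and an agent
who judges them correctly can still choose badly. \citet{Osawa} studies a
population exposed to both errors. Each agent observes $k$ opponents and makes
a logit choice, with noise level $\eta$, against their empirical distribution.
A state that reproduces itself under this behavior is a \emph{sampling logit
equilibrium} (SLE).

That paper has two main results. The first approximates the choice rule and its
equilibria by those of a virtual game with variance and curvature premiums. The
second, which has the more demanding proof, concerns linear games when
$\sqrt{k}\,\eta\to\tau\in(0,\infty)$. It finds a locally unique SLE
$x^*+h^\tau/\sqrt{k}+o(k^{-1/2})$ near a completely mixed Nash equilibrium
$x^*$, where $h^\tau$ is the unique solution of a Gaussian--Gumbel model. This
note proves both results under their original hypotheses. Theorems
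\ref{thm:rule}--\ref{thm:limit} are numbered as in that paper.

Our main contribution is the proof of the second result. The original argument
starts from the limit. It solves the limiting model by minimizing a coercive,
strictly convex function built from the expected surplus. It shows that the
rescaled choice rules converge together with their derivatives, using a
multinomial score identity, uniform integrability, and Stein's lemma. It then
carries the solution back to finite $k$ by a Newton-type contraction.

We start from finite $k$ instead, and pair the residual of the equilibrium
equation with \emph{payoff vectors}. Paired with the current payoffs, the
residual measures the gain from revising one's action. This gain is positive
away from $x^*$ and the boundary, which forces an SLE to exist within
$O(k^{-1/2})$ of $x^*$. Paired with the payoff change along a segment near
$x^*$, the residual is strictly increasing on that segment, which rules out a
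second SLE. The rescaled equilibria are thus bounded, and any limit point
solves the limiting model. The surplus function, the convergence of
derivatives, and the return to finite $k$ all become unnecessary.

For the first result the saving is smaller. A logarithmic derivative replaces
the computation of the full logit Hessian, a telescoping sum replaces the
multinomial cumulant formulas of orders three and four, and a self-map of a
ball replaces degree theory.

\subsection*{Related literature}

This note draws on three bodies of work.

First, the model combines logit equilibrium \citep{MP} with sampling
equilibrium and its dynamics \citep{OR,OST}. A two-action version appears in
\citet{KY}. The closest work is \citet{Osawa}, which contains the only earlier
proofs of the three theorems that we know of. We retain its short arguments for
Theorems \ref{thm:rule}(a) and \ref{thm:equilibria}(a), its rescaling of the
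choice rule before the central limit theorem is applied, and its reading of the
logit derivative as a variance. Our regret bound uses the full support of a
state in the same way as its coercivity estimate does. Our self-map for Theorem
\ref{thm:equilibria}(b) is the standard Newton-type map that it uses for
Theorem \ref{thm:limit}.

Second, an expectation over multinomial samples is a Bernstein polynomial, a
fact exploited in games by \citet{SC}. Theorem \ref{thm:rule} is therefore an
expansion of Voronovskaya type; see \citet[Lemma 4.1]{HN} for a version on the
simplex. Our telescoping sum follows the method of \citet{Lindeberg}. The
formula for the derivative of a Bernstein polynomial is classical
\citep[see][]{VV}, and we rederive it from the product rule.

Finally, our existence and uniqueness arguments use standard devices from the
theory of monotone maps. Solving a variational inequality by projection is
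textbook material \citep[Chs.~I--II]{KS}, and deducing injectivity from a
positive quasi-definite Jacobian goes back to \citet{GN}. On the monotonicity
of logit and other random utility rules, see \citet{GP} and \citet{Allen}.
\citet{HS} obtain uniqueness of perturbed equilibrium in stable games, where
the payoffs themselves are monotone. Here the payoff matrix need not satisfy
any sign condition.

\section{Model}

\subsection{Population games}

The actions are $S=\{1,\dots,n\}$ with $n\ge2$. Population states form the
simplex $X\subset\R^n$, whose vertices are $e_1,\dots,e_n$ and whose tangent
space is $T=\{h\in\R^n:\sum_ih_i=0\}$. A game is a payoff map $F:X\to\R^n$, and
it is \emph{linear} if $F(x)=Ax$ for a matrix $A$. We write $|\cdot|$ for the
Euclidean norm, $\one$ for the vector of ones, and $\la\cdot,\cdot\ra$ for the
entrywise inner product of vectors or matrices.

\subsection{Logit choice under finite sampling}

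For $\eta>0$, define the logit map and the logit rule by
\[
  \Lambda_i^\eta(u)=\frac{\exp(u_i/\eta)}{\sum_j\exp(u_j/\eta)}
  \qquad\text{and}\qquad
  P(x)=\Lambda^\eta(F(x)).
\]
A sample at $x\in X$ consists of independent observations $\xi_1,\dots,\xi_k$,
each equal to $e_j$ with probability $x_j$. Its average is
$w=\frac1k\sum_r\xi_r$. The \emph{sampling logit rule} is
\[
  L(x)=L^{k,\eta}(x)=\E[P(w)],
\]
and an SLE is a state with $L(x)=x$. Each observation has mean $x$ and
covariance $\Sigma(x)=\diag(x)-xx^\top$, so
\begin{equation}\label{eq:moments}
  |\xi_r-x|\le\sqrt2,\qquad
  \E|\xi_r-x|^2=1-|x|^2\le1,\qquad
  \E|w-x|\le k^{-1/2}.
\end{equation}

\section{Large \texorpdfstring{$k$}{k} approximation}

For a family $(y_i)_{i\in S}$ of functions on $X$, write
$\widehat y_i=y_i-\sum_jP_jy_j$. Let $F_i'$ and $F_i''$ be the gradient and
Hessian of $F_i$. The variance premium, the curvature premium, and the
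corrected rule are
\[
  v_i=\frac{\widehat{F_i'}^{\top}\Sigma\,\widehat{F_i'}}{2k\eta^2},\qquad
  q_i=\frac{\la F_i'',\Sigma\ra}{2k\eta},\qquad
  \tL_i=(1+\widehat v_i+\widehat q_i)P_i.
\]
Fix any norm $\|\cdot\|$ and put $\Delta=\sup_{x\in X}\|L(x)-\tL(x)\|$. The
proofs for this section and the next are collected in Appendix
\ref{app:proofs}.

\begin{theorem}[Expansion of the choice rule]\label{thm:rule}
Let $F$ be $C^2$ on a neighborhood of $X$.
\begin{enumerate}
\item For each $\eta>0$, $\tL$ maps $X$ into $X$ once $k$ is large enough.
\item If $F$ is $C^4$ on a neighborhood of $X$, there is a constant $C$ such
that
\[
  \Delta\le\frac{C}{k^2}\sum_{m=1}^4\eta^{-m}
  \qquad\forall k\ge1,\ \eta>0.
\]
Hence $\Delta\le4Ck^{-2}\eta^{-4}$ for $\eta\le1$, and
$\Delta\le4Ck^{-2}\eta^{-1}$ for $\eta>1$.
\end{enumerate}
\end{theorem}

Under the $C^2$ hypothesis alone, the proof gives $\Delta=o(1/k)$ for fixed
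$\eta$. The numbers $\tL_i$ sum to one and are proportional to
$(1+\widehat v_i+\widehat q_i)\exp(F_i/\eta)$. When positive, they are
therefore the logit probabilities of Osawa's virtual game
$F_i+\eta\log(1+\widehat v_i+\widehat q_i)$.

To compare equilibria, let $\FP(\cdot)$ denote the set of fixed points and
measure distances $d$ in $\|\cdot\|$. A point $\tx\in\FP(\tL)$ is
\emph{regular} if $\tL$ is differentiable there and $I-D\tL(\tx)$ is invertible
on $T$.

\begin{theorem}[Comparison of equilibria]\label{thm:equilibria}
Let $F$ be $C^2$ on a neighborhood of $X$, and let $\eta$ and $k$ be such that
$\tL$ maps $X$ into $X$.
\begin{enumerate}
\item Every SLE $x$ satisfies $d(x,\FP(\tL))\le\widetilde\omega(\Delta)$, where
the function $\widetilde\omega$ is determined by $\tL$ and
$\widetilde\omega(t)\downarrow0$ as $t\downarrow0$.
\item Let $\FP(\tL)$ consist of regular points $\tx^1,\dots,\tx^m$. Put
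$J_r=I-D\tL(\tx^r)$ on $T$ and
$\gamma=\min_r\min_{h\in T,\|h\|=1}\|J_rh\|$. There is $\overline\Delta>0$ such
that, if $\Delta<\overline\Delta$, there are distinct SLE $x^1,\dots,x^m$ with
$\|x^r-\tx^r\|\le2\Delta/\gamma$ for all $r$. If in addition there are exactly
$m$ SLE, then the Hausdorff distance between $\FP(L)$ and $\FP(\tL)$ is at most
$\max_r\|x^r-\tx^r\|\le2\Delta/\gamma$.
\end{enumerate}
\end{theorem}

\section{The critical joint limit}

\subsection{The limit theorem}

Let $F(x)=Ax$, and let $x^*$ be a completely mixed Nash equilibrium, so that
$Ax^*$ is a multiple of $\one$. Write $\osc(u)=\max_iu_i-\min_iu_i$. Osawa's
payoff-identification condition is
\begin{equation}\label{eq:R}
  \osc(Ah)>0\qquad\forall h\in T\setminus\{0\}.\tag{R}
\end{equation}
The noise level $\eta=\eta_k$ now varies with the sample size, with
\begin{equation}\label{eq:lim}
  \tau_k=\sqrt k\,\eta_k\longrightarrow\tau\in(0,\infty).\tag{LIM}
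\end{equation}
Let $Z^*\sim N(0,\Sigma(x^*))$, and define
\[
  Q^\tau(h)=\E\bigl[\Lambda^\tau(A(h+Z^*))\bigr]\quad(h\in T),
  \qquad
  X_\delta=\{x\in X:\min_ix_i\ge\delta\},
\]
where $\delta$ is any fixed number with $0<\delta<\min_ix_i^*$.

\begin{theorem}[Gaussian--Gumbel limit]\label{thm:limit}
Assume \eqref{eq:R} and \eqref{eq:lim}.
\begin{enumerate}
\item The equation $Q^\tau(h)=x^*$ has exactly one solution $h^\tau\in T$.
\item For all large $k$, the rule $L^{k,\eta_k}$ has exactly one fixed point
$x^k$ in $X_\delta$, and $\sqrt k\,(x^k-x^*)\to h^\tau$. In particular, for
every $\epsilon>0$ and all large $k$, $x^k$ is the unique SLE in
$x^*+k^{-1/2}\{h\in T:\|h-h^\tau\|<\epsilon\}$.
\end{enumerate}
\end{theorem}

The original theorem asserts uniqueness in the last set, for some $\epsilon$.
Uniqueness in all of $X_\delta$ is a by-product of our proof.

\subsection{Two finite-sample inequalities}

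By \eqref{eq:R} and compactness of the unit sphere, there are
$\alpha,\beta>0$ with
\begin{equation}\label{eq:norm}
  \alpha|h|\le\osc(Ah)\le\beta|h|\qquad\forall h\in T.
\end{equation}
Note also that $\osc(Ax)=\osc(A(x-x^*))$ for every $x\in X$.

\begin{lemma}[Localization]\label{lem:local}
Assume \eqref{eq:R}, and let $k\ge1$ and $\eta>0$. If $x\in X_\delta$ and
$\la Ax,L(x)-x\ra\le0$, then
\[
  |x-x^*|\le\frac{n}{\alpha\delta}\Bigl(\eta+\frac{\beta}{\sqrt k}\Bigr).
\]
\end{lemma}

The lemma compares two regrets. A revising agent loses $O(\eta+k^{-1/2})$
relative to a best response. The population loses at least
$\alpha\delta|x-x^*|$, because a share of at least $\delta$ plays the worst
action. Revision can thus fail to be profitable only near $x^*$.

\begin{lemma}[Monotonicity]\label{lem:mono}
Assume \eqref{eq:R} and \eqref{eq:lim}, and fix $\rho>0$. For all large $k$,
\[
  \la Au,\,DL(x)u-u\ra\ge|u|^2
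\]
whenever $u\in T$, $x\in X$, and $|x-x^*|\le\rho/\sqrt k$.
\end{lemma}

Moving the state by $u$ changes payoffs by $Au$, and logit choice shifts toward
the actions that gain. Near $x^*$, this response has slope of order $\sqrt k$.
The discreteness of the sample and the term $-u$ contribute only $O(1)$.

\begin{example}
Take $A=\diag(2,1)$, so that $x_1^*=1/3$, and $u=(1,-1)$. Then
$\la Au,L(x)-x\ra=3(L_1(x)-x_1)$, and Lemma \ref{lem:mono} says that
$L_1(x)-x_1$ increases in $x_1$ near $1/3$. For the game $-A$, it says that
this residual decreases. Pairing with $Au$ thus treats unstable and stable
equilibria alike. The game $A$ also shows that $\delta=0$ cannot be allowed.
By Chebyshev's inequality, $L_1\to0$ uniformly on $\{x_1\le1/6\}$, so this
interval eventually contains another SLE.
\end{example}

\section{Concluding remarks}

Existence, uniqueness, and the $k^{-1/2}$ rate in the critical regime follow
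from two elementary inequalities. Gaussian analysis is needed only to identify
the limit. Osawa's stability analysis also uses the convergence of derivatives
that we bypass. Remark \ref{rem:C1} recovers it, so that analysis is
unaffected.

The scope of the argument has two limits. The pairing with $Au$ uses linear
payoffs, as the original theorem does. Also, the lower bound behind Lemma
\ref{lem:mono} degenerates as $\tau_k\to0$, and we make no uniqueness claim in
that regime.

\appendix
\section{Proofs}\label{app:proofs}

\heading{Preliminaries}
Besides calculus and elementary probability, we use three standard facts.
\begin{itemize}
\item A continuous self-map of a nonempty compact convex subset of $\R^n$ has a
fixed point (Brouwer).
\item The nearest-point projection $\Pi$ onto such a set $K$ is $1$-Lipschitz,
and $\la y-\Pi(z),z-\Pi(z)\ra\le0$ for all $y\in K$ and $z\in\R^n$.
\item If the characteristic functions of $U_k$ converge pointwise to that of
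$Z$, then $U_k\to Z$ in distribution (L\'evy).
\end{itemize}
Let $M_m(f)$ be the maximum over $X$ of the Euclidean operator norm of $D^mf$.
Every partial derivative of $\Lambda^1$ is a polynomial in the components of
$\Lambda^1$, and so is bounded on $\R^n$.

\begin{proof}[\bfseries\upshape Proof of Theorem \ref{thm:rule}]
Write $\log P_i=F_i/\eta-W$, where $W=\log\sum_j\exp(F_j/\eta)$. Then
$(\log P_i)'=\widehat{F_i'}/\eta$, and therefore
\[
  P_i''/P_i
  =\eta^{-2}\,\widehat{F_i'}\,\widehat{F_i'}^{\top}+\eta^{-1}F_i''-W''.
\]
Thus $\frac1{2k}\la P_i'',\Sigma\ra=P_i(v_i+q_i-c)$ with $c$ independent of
$i$. The left sides sum to zero because $\sum_iP_i\equiv1$. Hence
$c=\sum_jP_j(v_j+q_j)$, that is,
\begin{equation}\label{eq:hessian}
  \tL_i=P_i+\frac1{2k}\la P_i'',\Sigma\ra.
\end{equation}

\heading{Part (a)}
For fixed $\eta$, \eqref{eq:hessian} shows that $\sum_i\tL_i=1$ and that
$\tL\to P$ uniformly. Each $P_i$ has a positive minimum on $X$, so $\tL$ is
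eventually positive.

\heading{Part (b)}
Fix $x$ and $i$. Put $f=P_i$ and
\[
  \phi(y)=\la f''(y),\Sigma(x)\ra=\E\bigl[D^2f(y)[\xi_1-x,\xi_1-x]\bigr],
\]
so that $M_2(\phi)\le M_4(f)$ by \eqref{eq:moments}. Reveal the observations
one at a time by setting $y_r=x+\frac1k\sum_{s\le r}(\xi_s-x)$. These points
lie in $X$, run from $y_0=x$ to $y_k=w$, and satisfy $\E y_r=x$ and
$\E|y_r-x|^2\le1/k$. The step $y_r-y_{r-1}$ is independent of $y_{r-1}$, with
mean zero, covariance $\Sigma(x)/k^2$, and length at most $\sqrt2/k$. Expanding
$f$ to second order at $y_{r-1}$, and $\phi$ to first order at $x$, gives
\begin{gather*}
  \Bigl|\E f(y_r)-\E f(y_{r-1})-\frac{\E\phi(y_{r-1})}{2k^2}\Bigr|
  \le\frac{\sqrt2\,M_3(f)}{6k^3},\\
  |\E\phi(y_{r-1})-\phi(x)|\le\frac{M_4(f)}{2k}.
\end{gather*}
Sum over $r=1,\dots,k$ and use \eqref{eq:hessian} to obtain
\[
  |L_i(x)-\tL_i(x)|\le\frac{M_3(P_i)+M_4(P_i)}{4k^2}.
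\]
By the chain rule for $P_i=\Lambda_i^1(F/\eta)$, the numerator is at most
$C\sum_{m=1}^4\eta^{-m}$ with $C$ depending only on $F$. Equivalence of norms
completes the proof of (b).

If $F$ is only $C^2$ and $\eta$ is fixed, uniform continuity of $f''$ makes the
two Taylor errors above $o(k^{-2})$ and $o(1)$, uniformly in $x$ and $r$. The
same sum then gives $\Delta=o(1/k)$.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem \ref{thm:equilibria}]
The map $\tL$ is continuous, so $\FP(\tL)$ is nonempty.

\heading{Part (a)}
Let $\widetilde\omega(t)$ be the largest distance to $\FP(\tL)$ from a point of
$K_t=\{x\in X:\|x-\tL(x)\|\le t\}$. These compact sets decrease to $\FP(\tL)$
as $t\downarrow0$, so $\widetilde\omega(t)\downarrow0$. Every SLE belongs to
$K_\Delta$.

\heading{Part (b)}
Let $N_r=\{x\in\tx^r+T:\|x-\tx^r\|\le2\Delta/\gamma\}$. Its points lie within
$(1+2/\gamma)\Delta$ of $L(\tx^r)$, whose coordinates are at least
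$p_*=\min_{i\in S,y\in X}P_i(y)>0$. We can therefore choose $\overline\Delta$,
depending only on $\tL$, $p_*$, and the norm, so that for
$\Delta<\overline\Delta$ the balls $N_r$ lie in $X$, are disjoint, and, by
differentiability at $\tx^r$, satisfy
\[
  \|x-\tL(x)-J_r(x-\tx^r)\|\le\tfrac\gamma2\|x-\tx^r\|\le\Delta
  \qquad\forall x\in N_r.
\]
With $L$ in place of $\tL$, the left side is at most $2\Delta$. Since
$\|J_r^{-1}\|\le1/\gamma$, the map $x\mapsto x-J_r^{-1}(x-L(x))$ sends $N_r$
into itself. It has a fixed point $x^r$, which is an SLE. If there are exactly
$m$ SLE, then $\tx^r\mapsto x^r$ is a bijection between the two fixed-point
sets, and the Hausdorff bound follows.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Lemma \ref{lem:local}]
Let $b$ be a best response to $x$, and put $g_i(y)=(Ay)_b-(Ay)_i$. Since
$P_i(y)\le\exp(-g_i(y)/\eta)$ and $te^{-t}\le1$, we have $P_i(y)g_i(y)\le\eta$
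whenever $g_i(y)>0$. The same bound is trivial otherwise. Also,
$|g_i(x)-g_i(w)|\le\beta|x-w|$ by \eqref{eq:norm}. Hence
\[
  L_i(x)g_i(x)\le\E[P_i(w)g_i(w)]+\beta\,\E|x-w|\le\eta+\beta/\sqrt k.
\]
The numbers $g_i(x)$ are nonnegative, and the largest is
$\osc(Ax)\ge\alpha|x-x^*|$. Therefore
\[
  \alpha\delta|x-x^*|
  \le\sum_ix_ig_i(x)
  \le\sum_iL_i(x)g_i(x)
  \le n\bigl(\eta+\beta/\sqrt k\bigr),
\]
where the middle inequality is the hypothesis $\la Ax,L(x)-x\ra\le0$.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Lemma \ref{lem:mono}]
We may take $|u|=1$. For $y\in\R^n$, put $p=\Lambda^\eta(Ay)$ and
$f(y)=\la Au,p\ra$. Then
\begin{equation}\label{eq:slope}
  Df(y)u=\frac1\eta\sum_ip_i\bigl((Au)_i-f(y)\bigr)^2
  \ge\frac{\alpha^2}{4n\eta}\exp\Bigl(-\frac{\osc(Ay)}{\eta}\Bigr).
\end{equation}
Indeed, some $(Au)_i$ differs from $f(y)$ by at least $\alpha/2$, and every
$p_i$ is at least $\frac1n\exp(-\osc(Ay)/\eta)$.

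Summing over ordered samples gives
\[
  \la Au,L(x)\ra=\sum_{j_1,\dots,j_k}x_{j_1}\cdots x_{j_k}\,
  f\Bigl(\frac{e_{j_1}+\dots+e_{j_k}}{k}\Bigr).
\]
Differentiate in the direction $u$. The product rule yields $k$ equal terms, so
\[
  \la Au,DL(x)u\ra=k\sum_ju_j\,\E f\Bigl(w+\frac{e_j-\xi_k}{k}\Bigr).
\]
Expand $f$ to first order at $w$. Each remainder is at most $M_2(f)/k^2$, and
the terms that do not depend on $j$ cancel because $\sum_ju_j=0$. Thus
\begin{equation}\label{eq:commute}
  \bigl|\la Au,DL(x)u\ra-\E[Df(w)u]\bigr|
  \le\frac{\sqrt n\,M_2(f)}{k}\le\frac{C}{k\eta^2},
\end{equation}
where $C$ depends only on $A$.

Finally, $\E\osc(Aw)\le\beta\,\E|w-x^*|\le\beta(\rho+1)/\sqrt k$. Apply
Jensen's inequality to \eqref{eq:slope}, use \eqref{eq:commute}, and substitute
$\eta=\tau_k/\sqrt k$:
\[
  \la Au,DL(x)u-u\ra
  \ge\sqrt k\,\frac{\alpha^2}{4n\tau_k}\,e^{-\beta(\rho+1)/\tau_k}
  -\frac{C}{\tau_k^2}-|Au|.
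\]
The right side tends to infinity, uniformly in $x$ and $u$.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem \ref{thm:limit}]
Put $\rho=\sup_k n(\tau_k+\beta)/(\alpha\delta)$ and
\[
  B_k=\{x\in x^*+T:|x-x^*|\le\rho/\sqrt k\}.
\]
Take $k$ so large that $B_k$ lies in the relative interior of $X_\delta$ and
the inequality of Lemma \ref{lem:mono} holds on $B_k$.

\heading{Existence}
Let $\Pi$ be the projection onto $X_\delta$. The map
$x\mapsto\Pi\bigl(x-A^\top(L(x)-x)\bigr)$ has a fixed point $x\in X_\delta$,
and this point satisfies
\begin{equation}\label{eq:VI}
  \la A(y-x),L(x)-x\ra\ge0\qquad\forall y\in X_\delta.
\end{equation}
Take $y=x^*$. Since $Ax^*$ is orthogonal to $T$, we get
$\la Ax,L(x)-x\ra\le0$, so $x\in B_k$ by Lemma \ref{lem:local}. Thus $y-x$ in
\eqref{eq:VI} can point in any direction of $T$, and $L(x)-x$ is orthogonal to
$AT$. It is also orthogonal to $\one$. By \eqref{eq:R}, the linear map
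$(h,c)\mapsto Ah+c\one$ from $T\times\R$ to $\R^n$ is injective, hence onto.
Therefore $L(x)=x$.

\heading{Uniqueness}
By Lemma \ref{lem:local}, every SLE in $X_\delta$ lies in $B_k$. If $x$ and
$x+u$ were two distinct ones, the function
\[
  t\mapsto\la Au,\,L(x+tu)-(x+tu)\ra
\]
would vanish at $0$ and $1$. But it is strictly increasing on $[0,1]$ by Lemma
\ref{lem:mono}. So $X_\delta$ contains exactly one SLE $x^k$, and
$h_k=\sqrt k\,(x^k-x^*)$ satisfies $|h_k|\le\rho$.

\heading{The limit}
Draw the sample at $x^k$ and put $U_k=\sqrt k\,(w-x^k)$. The observations are
bounded and $x^k\to x^*$, so for each $t\in\R^n$,
\[
  \E e^{\mathrm i\la t,U_k\ra}
  =\Bigl(1-\frac{t^\top\Sigma(x^k)t}{2k}+O(k^{-3/2})\Bigr)^k
  \longrightarrow e^{-t^\top\Sigma(x^*)t/2}.
\]
Thus $U_k\to Z^*$ in distribution. Subtracting the constant vector $Ax^*$ from
the payoffs does not affect logit choice, so the equilibrium condition reads
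\[
  x^k=L(x^k)=\E\bigl[\Lambda^1\bigl(A(h_k+U_k)/\tau_k\bigr)\bigr].
\]
Since $\Lambda^1$ is bounded and Lipschitz, every limit point $h$ of the
bounded sequence $(h_k)$ satisfies $x^*=Q^\tau(h)$. In particular, this
equation has a solution.

It has only one. For a unit vector $u\in T$, \eqref{eq:slope} with $\eta=\tau$
shows that $t\mapsto\la Au,\Lambda^\tau(A(h+tu+Z^*))\ra$ is strictly increasing
for every value of $Z^*$. So is its expectation $\la Au,Q^\tau(h+tu)\ra$, and
hence $Q^\tau$ is injective. This proves (a) and shows that $h_k\to h^\tau$.
The shrinking ball in (b) then eventually contains $x^k$ and lies in
$X_\delta$, which gives the last assertion.
\end{proof}

The next two remarks are not needed for the theorems.

\begin{remark}[A contraction in place of Brouwer's theorem]
Let $K$ be the ball $B_k$ with its radius doubled, and put
$V(x)=A^\top(L(x)-x)$. For large $k$, we have $K\subset X_\delta$, and Lemma
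\ref{lem:mono} gives $\la y-x,V(y)-V(x)\ra\ge|y-x|^2$ on $K$. Let $\ell\ge1$ be
a Lipschitz constant for $V$ on $K$, and let $\Pi_K$ be the projection onto
$K$. Expanding the square shows that $x\mapsto\Pi_K(x-V(x)/\ell^2)$ is a
contraction with modulus $\sqrt{1-\ell^{-2}}$. Its fixed point satisfies
\eqref{eq:VI} for $y\in K$, which is all that the existence step uses.
\end{remark}

\begin{remark}[Convergence of derivatives]\label{rem:C1}
Let $\mathcal L^k(h)=L(x^*+h/\sqrt k)$, and take any sequence $h_k\to h$ in
$T$. Define $U_k$ as above, with the sample drawn at $x^*+h_k/\sqrt k$. The
limit step gives $\mathcal L^k(h_k)\to Q^\tau(h)$. The derivation of
\eqref{eq:commute} applies equally to $f=P_i$, and for $u\in T$ it gives
\[
  D\mathcal L^k(h_k)u
  =\E\bigl[D\Lambda^{\tau_k}(A(h_k+U_k))Au\bigr]+O(k^{-1/2})
  \longrightarrow DQ^\tau(h)u.
\]
The sequence was arbitrary and both limits are continuous in $h$, so the
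convergence is uniform on compact sets. This is Lemma~1 of \citet{Osawa}.
\end{remark}

\end{document}
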